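\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Primordial Spectra of Mimetic $F(R)$ Gravity and a Criterion for Compatibility with Planck and ACT Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the primordial spectra of mimetic $F(R)$ gravity with potential and Lagrange multiplier from its quadratic action, and we determine which $F(R)$ gravities a slowly varying mimetic background can make viable. The curvature perturbation is generated from the vacuum of the scalaron, while the mimetic dust mode, which is free initial data, is taken to be unexcited. On a de Sitter stage we solve the perturbations in closed form and obtain a lower bound on the tensor-to-scalar ratio $r$ that does not depend on how the stage ends. With current data it requires $0.985<RF''/F'<1.04$, so that, contrary to earlier claims, $F(R)$ cannot be arbitrary. Conversely, if $RF''/F'$ crosses one, as it does for $R+dR^3$, an explicit ghost-free potential realizes prescribed values of $n_s$, $r$ and the $e$-folding number $N$, at leading order in $1/N$. We prove that inflation then ends in a finite time. We also reconstruct the potential from the scalar spectrum, and give a mimetic $R^2$ model with $n_s\simeq0.973$, $r\simeq0.010$ and negligible relic dust.
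\end{abstract}

\maketitle

\section{Introduction}

The primordial perturbations of our Universe are now measured well enough to discriminate among theories of gravity. Their amplitude is $A_s\simeq2.1\times10^{-9}$. Their spectral index is $n_s=0.9649\pm0.0042$ according to Planck \cite{planck}, and $n_s=0.9743\pm0.0034$ when ACT, lensing and baryon acoustic oscillation data are added \cite{act}. With the BICEP/Keck data \cite{bk}, the latter combination gives $r<0.038$. The higher value of $n_s$ is in tension with $R^2$ inflation \cite{star}, the best known of the $F(R)$ models (see \cite{review} for a review). One economical extension of these models is mimetic gravity \cite{CM,CMV}, in which the conformal degree of freedom of the metric behaves as dust. It can be formulated with a Lagrange multiplier \cite{lagrange}, and it was combined with $F(R)$ gravity in \cite{NO}.

Odintsov and Oikonomou \cite{OO} observed that in this theory a suitable potential produces any expansion history for any $F(R)$, and concluded that a given $F(R)$ can be made compatible with Planck. They evaluated $n_s$ and $r$ with perfect fluid formulas \cite{fluid}, which involve only the Hubble rate (see also \cite{OO2}). Later works \cite{NOO,OO3} used the formulas of scalar-tensor gravity \cite{HN}, treating the multiplier as a given function of the mimetic field. Neither procedure imposes the mimetic constraint on the perturbations. The constraint matters, because it sets the sound speed of the mimetic mode to zero \cite{CMV}. Spectra have been derived in mimetic theories with higher derivatives or extra scalars \cite{mansoori,curvaton,CKM}, and the Hamiltonian of mimetic $F(R)$ gravity was analyzed in \cite{ganz}. To our knowledge, however, the spectra of the theory of \cite{OO} have not been derived.

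In this paper we derive them, and use them to replace the claim of \cite{OO} by a criterion on $F(R)$. We first obtain the exact linear perturbation equations for arbitrary $F(R)$ and potential. We then solve them on de Sitter backgrounds, which shows that $RF''/F'$ must be close to one. Next we show that a crossing of $RF''/F'$ through one is sufficient, by constructing the potential from the observables, and we treat the $R^2$ model, where this value is only approached. Finally, we prove a graceful exit using the full nonlinear background equations. The constructions of Section IV hold at leading order in slow roll, whereas Sections II, III and V do not use that approximation.

\section{Background and Perturbations in Lagrange-multiplier Mimetic $F(R)$ Gravity}

We set the reduced Planck mass to one and consider the Jordan frame action,
\begin{equation}\label{action}
S=\frac12\int \mathrm{d}^4x\sqrt{-g}\left[F(R)-2V(\phi)-\rho\left(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+1\right)\right].
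\end{equation}
The potential and the multiplier of \cite{OO} are $2V$ and $-\rho$ in this notation. We assume that $f\equiv F'(R)>0$ and $F''>0$ at the positive curvatures considered, and we define
\begin{equation}\label{Gmu}
G(R)=\frac{2F-RF'}{4},\qquad \mu(R)=4\left(\frac{F'}{RF''}-1\right)>-4,\qquad\text{so that}\qquad \frac{\mathrm{d}G}{\mathrm{d}f}=\frac{R\mu}{16}.
\end{equation}
The gravitational equations are
\begin{equation}
fR_{\mu\nu}-\tfrac12Fg_{\mu\nu}-\nabla_\mu\nabla_\nu f+g_{\mu\nu}\square f=\rho\,\partial_\mu\phi\,\partial_\nu\phi-Vg_{\mu\nu}.
\end{equation}
On a flat Friedmann-Robertson-Walker background the constraint gives $\phi=t$, the curvature is $R=6\dot H+12H^2$, and the equations reduce to
\begin{align}
V&=G+\ddot f+2H\dot f+\tfrac12f\dot H,\label{V}\\
\rho&=H\dot f-\ddot f-2f\dot H.\label{rho}
\end{align}
These are the reconstruction formulas of \cite{NO,OO}, with the factors of $F'$ that are missing from the printed equations of \cite{OO} restored. They imply
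\begin{equation}\label{trace}
\ddot f+3H\dot f=\tfrac13(\rho+4V-4G),\qquad \dot\rho+3H\rho=-\dot V.
\end{equation}
In particular, $\rho$ stays non-negative if it is so initially and $V$ does not increase.

For the scalar perturbations we keep $\phi=t$, so that the constraint sets the lapse to one. We write
\begin{equation}\label{metric}
\mathrm{d}s^2=-\mathrm{d}t^2+a^2e^{2\zeta}\delta_{ij}(\mathrm{d}x^i+\beta^i\mathrm{d}t)(\mathrm{d}x^j+\beta^j\mathrm{d}t),\qquad \beta^i=-\frac{\partial_iB}{a^2},\qquad F'(R)=f(t)e^{s},
\end{equation}
and we introduce
\begin{equation}
Z=\zeta+\frac s2,\qquad \theta=\frac{\dot f}{f},\qquad b=H-\theta,\qquad m_s^2=\frac{f}{3F''}-\dot b-4Hb.
\end{equation}
As we show in the Appendix, the quadratic Lagrangian for the wavenumber $k$ is
\begin{equation}\label{L2}
L_2=\frac34a^3f\left[\dot s^2-\left(\frac{k^2}{a^2}+m_s^2\right)s^2\right]+k^2af\left[B(2\dot Z-bs)+Z^2+Zs\right].
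\end{equation}
With $Y=Z-bB$, its equations of motion are
\begin{gather}
\dot Z=\tfrac12bs,\qquad \dot B+(H+\theta)B=Z+\tfrac12s,\label{ZB}\\
\ddot s+(3H+\theta)\dot s+\left(\frac{k^2}{a^2}+m_s^2\right)s=\frac{2k^2}{3a^2}Y.\label{seq}
\end{gather}
The same three equations follow from the $0i$ field equation, the traceless $ij$ field equation and the relation $\delta R=fs/F''$. From Eq.~(\ref{ZB}) we also get
\begin{equation}\label{Yeq}
\dot Y+bY=(2b\theta-\dot b)B.
\end{equation}
There are thus two scalar degrees of freedom, the scalaron $s$ and the dust pair $(Z,B)$. The potential does not appear in these equations, but $F''$ does, so the spectra are not determined by $H(t)$ alone.

We call a background ghost-free if $f>0$, $F''>0$ and $\rho\geq0$, which is the condition found in \cite{ganz}. Its meaning can be read off from the Hamiltonian of (\ref{L2}). With $\sigma=s-\theta B$, this is (see the Appendix)
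\begin{equation}\label{ham}
\mathcal H=\frac{p_s^2}{3a^3f}+\frac34a^3fm_s^2s^2+\frac34k^2af\sigma^2+\frac12k^2a\rho B^2+\frac12p_B\sigma-\frac{p_B^2}{4k^2af}.
\end{equation}
The scalaron kinetic term and the terms growing with $k$ are non-negative precisely when $f>0$ and $\rho\geq0$. The last two terms are the Yukawa and Newtonian interactions of the dust. They make $\mathcal H$ indefinite (compare \cite{NOOghost}), as gravitational attraction does for any dust.

The tensor modes are those of ordinary $F(R)$ gravity \cite{review}, and on a de Sitter background their spectrum is
\begin{equation}\label{Pt}
\mathcal P_t=\frac{2H^2}{\pi^2f}=\frac{R}{6\pi^2f}.
\end{equation}

\section{De Sitter Solutions and a Necessary Condition for Viability}

By Eqs.~(\ref{V}) and (\ref{rho}), a de Sitter stage exists at any curvature $R=12H^2$, with $\rho=0$ and $V=G(R)$. On it $b=H$, $m_s^2=\mu H^2$, and Eq.~(\ref{Yeq}) says that $aY$ is constant. We define
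\begin{equation}
\nu=\sqrt{\tfrac94-\mu},\qquad \Delta=\tfrac32-\nu,\qquad z=-\frac{ik}{aH}.
\end{equation}
For $Y=0$, Eq.~(\ref{seq}) is the equation of a free field, with canonical variable $\sqrt{3f/2}\,s$. The normalized positive frequency solution is
\begin{equation}\label{mode}
s_k=\sqrt{\frac{2}{3f}}\,\frac{H}{\sqrt{\pi k^3}}\,z^{3/2}K_\nu(z),\qquad Z_k=HB_k=\frac12\int_z^{+\infty}s_k\,\frac{\mathrm{d}z'}{z'}.
\end{equation}
The upper limit is fixed by requiring that $Z_k$ oscillate as $e^{-z}$ at early times, with no constant part.

The solution (\ref{mode}) and its conjugate span half of the phase space. The other half consists of the constant solution $Z=HB$, $s=0$, and of a solution with $Y\propto1/a$ that does not oscillate at early times. The symplectic product of either of these with (\ref{mode}) is conserved and also oscillates at early times, so it vanishes. The two dust amplitudes therefore form a canonical pair which commutes with the scalaron. Since they do not oscillate, they have no vacuum state, as was noted for Einstein gravity in \cite{CMV}.

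We put the scalaron in its vacuum. The state then factorizes, and the dust adds an independent non-negative term to the curvature spectrum. That term is the variance of a single linear combination of a canonical pair, so initial data can make it arbitrarily small or large, and the theory does not predict it. \emph{From now on we take it to be negligible}, so that $\mathcal P_\zeta$ denotes the spectrum which inflation generates from the vacuum.

We use the integral $\int_0^\infty z^{1/2}K_\nu\,\mathrm{d}z=2^{-1/2}\Gamma(\frac34+\frac\nu2)\Gamma(\frac34-\frac\nu2)$ \cite{dlmf}, continued analytically when $\mu<0$. For $\mu\neq0$, it shows that the constant term in the late-time expansion of $Z_k$ is
\begin{equation}\label{Zinf}
Z_\infty=\frac{H}{\sqrt{12\pi fk^3}}\;\Gamma\!\left(\frac\Delta2\right)\Gamma\!\left(\frac{3-\Delta}{2}\right).
\end{equation}
The conversion of a massive field into curvature is analogous to that of quasi-single field inflation \cite{chenwang}. Dividing (\ref{Pt}) by $k^3|Z_\infty|^2/(2\pi^2)$, we obtain
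\begin{equation}\label{rinf}
r_\infty(\mu)=\frac{48\pi}{\Gamma^2\!\left(\frac\Delta2\right)\Gamma^2\!\left(\frac{3-\Delta}{2}\right)}=\frac{16}{3}\mu^2\prod_{j=1}^{\infty}\left(1+\frac{\mu}{2j(2j+3)}\right)^2.
\end{equation}
The second form follows from the product formula for the Gamma function. It shows that $r_\infty$ increases with $\mu>0$, while the first form gives $r_\infty(2)=48$.

Suppose now that the stage ends at $t=t_1$ and is followed by an arbitrary fixed history. Consider modes with $\xi=k/(aH)|_{t_1}\ll1$. After $t_1$ the $k^2$ terms in Eq.~(\ref{seq}) are corrections of relative order $\xi^2$, so $s$ evolves on its own and $Z$ follows by integration. The final curvature perturbation, which for example is $\zeta_e=\zeta-Hs/\theta$ on a slice of constant $R$, therefore has the form
\begin{equation}\label{transfer}
\zeta_e=Z(t_1)+T\,s(t_1)+\tilde T\,\dot s(t_1)/H.
\end{equation}
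The constants $T$ and $\tilde T$ depend on the exit but not on $k$. The coefficient of $Z$ is one because a constant $Z$ with $s=0$ is the conserved adiabatic mode.

Apart from $Z_\infty$, the expansion of (\ref{mode}) contains the powers $z^{\Delta+2j}$ and $z^{3-\Delta+2j}$ with $j\geq0$, and logarithms in the second series when $\nu$ is an integer. If $\mu\geq2$, all of them contribute $O(\xi)$ to (\ref{transfer}), and so $r=r_\infty\geq48$ in the limit of small $\xi$. If $-4<\mu<2$, that is, $-1<\Delta<1$, one more term must be kept, and up to $O(\xi)$ we have
\begin{equation}
\zeta_e=Z_\infty(1+w),\qquad w=c\,k^{\Delta},
\end{equation}
where the complex constant $c$ contains all the dependence on the exit. It follows that
\begin{equation}
r=\frac{r_\infty}{|1+w|^2},\qquad n_s-1=2\Delta\,\mathrm{Re}\frac{w}{1+w},\qquad\text{and hence}\qquad \mathrm{Re}\frac{1}{1+w}=1+\frac{1-n_s}{2\Delta}.
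\end{equation}
The modulus of $1/(1+w)$ is at least the absolute value of its real part, so $c$ can be eliminated. We conclude that, \emph{for every $F(R)$ and every exit}, the long wavelength spectrum satisfies
\begin{equation}\label{bound}
r\;\geq\;g(\Delta)\left(\Delta+\frac{1-n_s}{2}\right)^2,\qquad g(\Delta)=\frac{12\pi}{\Gamma^2\!\left(1+\frac\Delta2\right)\Gamma^2\!\left(\frac{3-\Delta}{2}\right)}.
\end{equation}
The case $\Delta=0$ follows by continuity.

Let us impose $r<0.038$ and the generous range $0.96<n_s<0.98$. The function $\ln g$ is concave, with $g(-1)=12$ and $g(0)=g(1)=48$. Hence $g\geq48\cdot4^{\Delta}$ on $[-1,0]$ and $g\geq48$ on $[0,1]$. Using $g\geq12$ in (\ref{bound}) gives $\Delta>-0.077$. Then $g>43$, and using (\ref{bound}) again gives $-0.05<\Delta<0.02$. Since $\mu=\Delta(3-\Delta)$, \emph{a viable de Sitter stage must lie at a curvature where}
\begin{equation}\label{window}
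0.985<\frac{RF''(R)}{F'(R)}<1.04.
\end{equation}

This condition does not involve the potential, and so no choice of potential can evade it. The examples in the literature have $\epsilon=-\dot H/H^2\lesssim10^{-2}$ in the cases we now discuss, so our results apply to them at zeroth order in $\epsilon$. The model $F=R+dR^3$ was found viable in \cite{OO} for arbitrary $d$, but (\ref{window}) holds only if $3dR^2$ is within ten percent of one. For $F\propto R^{1.8}$, the value $r\simeq0.027$ was reported in \cite{NOO}. This model has $\mu=1$ and $\Delta\simeq0.382$, so (\ref{bound}) gives $r\gtrsim7$ for $n_s\leq1$.

\section{Inverse Reconstruction Method for Determining the Mimetic Potential}

We now let the background vary slowly, with $|\epsilon|,|\mu|\ll1$. In this section a prime on a function of time denotes the derivative with respect to $N=\ln a$. From $R=6H^2(2-\epsilon)$ we have the exact relation
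\begin{equation}\label{thetaex}
\left(1+\frac\mu4\right)\frac{\theta}{H}=-2\epsilon-\frac{\epsilon'}{2-\epsilon}.
\end{equation}
At first order, therefore, $\theta=-2\epsilon H$, the ratio $H^2/f$ is constant, and
\begin{equation}\label{gamma}
m_s^2=H^2\left[(4+\mu-2\epsilon)+\epsilon-(4+8\epsilon)\right]=3\gamma H^2,\qquad \gamma\equiv\frac\mu3-3\epsilon.
\end{equation}
Equations (\ref{V}) and (\ref{rho}) become, to first and second order respectively,
\begin{equation}\label{slowbg}
V=G+\frac94H^2f',\qquad \rho=\frac32fH^2\left[\epsilon'+\left(\frac\mu3-4\epsilon\right)\epsilon\right].
\end{equation}

The coefficient of $B$ in Eq.~(\ref{Yeq}) is $O(\epsilon H^2)$. Inside the horizon the oscillating mode has $B=O(as/k)$, and hence $Y=O(\epsilon H^2a^2s/k^2)$. The source in Eq.~(\ref{seq}) then only shifts $m_s^2$ by $O(\epsilon H^2)$, and outside the horizon it is suppressed by $k^2/a^2$. At leading order each mode thus leaves the horizon with the massless amplitude $\mathcal P_s=H^2/(6\pi^2f)$, and afterwards obeys $s'=-\gamma s$ and $Z'=s/2$.

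We write $\zeta_e=I(N)\,s(N)$ for the final perturbation produced by a scalaron fluctuation at time $N$, as in the $\delta N$ formalism \cite{deltaN}. By Eq.~(\ref{transfer}),
\begin{equation}\label{Idef}
I(N)=\frac12\int_N^{N_1}e^{-\int_N^{\tilde N}\gamma}\,\mathrm{d}\tilde N+T\,e^{-\int_N^{N_1}\gamma},\qquad I'=\gamma I-\frac12,
\end{equation}
where $N_1$ marks the end of slow roll. The value of $Z$ at horizon crossing is a correction of relative order $1/I$. Evaluating all quantities at $k=aH$, we get
\begin{equation}\label{indices}
\mathcal P_\zeta=\frac{I^2R}{72\pi^2f},\qquad r=\frac{12}{I^2},\qquad 1-n_s=\frac1I-2\gamma.
\end{equation}
Eliminating $I$ gives the consistency relation of the theory,
\begin{equation}\label{consistency}
r=48\left[\frac43\left(\frac{F'}{RF''}-1\right)-3\epsilon+\frac{1-n_s}{2}\right]^2.
\end{equation}
For $\epsilon=0$ it saturates (\ref{bound}) at small $\Delta$. For $\epsilon\neq0$ it shows that the window (\ref{window}) moves only by $O(\epsilon)$. As a check, ordinary $R^2$ inflation has $\mu/3=2\epsilon=(1-n_s)/2=1/n$ at $n$ $e$-folds before the end, and (\ref{consistency}) gives the known value $r=12/n^2$.

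These formulas can be inverted. For $I>0$, Eq.~(\ref{indices}) and $\epsilon=-\frac12(\ln f)'$ give
\begin{equation}\label{inverse}
3(\ln f)'+\frac23\mu(R)=(\ln\mathcal P_\zeta)'+\left(\frac{R}{72\pi^2f\,\mathcal P_\zeta}\right)^{1/2}.
\end{equation}
For a given $F(R)$ and a desired $\mathcal P_\zeta(N)$, this is a first order equation for $R(N)$. Conversely, if $R(N)$ solves it and varies slowly, the function $I$ defined by the first of Eqs.~(\ref{indices}) solves the differential equation in (\ref{Idef}). The desired spectrum is then produced on the whole interval, provided that it matches the exit value $I(N_1)=T$. The potential follows from Eq.~(\ref{V}), with $\phi=\int\mathrm{d}N/H$, and the second of Eqs.~(\ref{slowbg}) decides whether it is ghost-free.

We now solve the problem explicitly for a general class of theories. Let $F$ be smooth, with
\begin{equation}\label{class}
F(0)=0,\qquad F'(0)>0,\qquad F''>0\quad\text{for}\quad 0<R\leq R_c,
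\end{equation}
where $R_c$ is the lowest curvature at which $RF''=F'$. Assume that the crossing is simple, so that
\begin{equation}
\ell\equiv-\frac13\frac{\mathrm{d}\mu}{\mathrm{d}\ln f}\bigg|_{R_c}>0.
\end{equation}
We take $\rho=0$ initially, and we choose the step potential
\begin{equation}\label{step}
V(\phi)=V_0\quad(\phi<t_1),\qquad V(\phi)=0\quad(\phi>t_1).
\end{equation}
The step may be smoothed monotonically over a time much shorter than $1/H$. By Eq.~(\ref{trace}), $\rho\geq0$ at all times.

Let $N_*$ be the number of $e$-folds from the horizon crossing of the pivot scale to the step. We work at large $N_*$, with $N_*(1-n_s)$ and $N_*^2r$ fixed. In this regime $\ln(f/f_c)$ will be $O(N_*^{-1})$ and $\epsilon$ will be $O(N_*^{-2})$. Thus $\gamma=-\ell\ln(f/f_c)$, and Eq.~(\ref{Gmu}) gives $G=G_c-3R_cf_c\gamma^2/(32\ell)$. The first of Eqs.~(\ref{slowbg}) becomes
\begin{equation}\label{riccati}
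\gamma'+\frac{\gamma^2}{2}=2\kappa,\qquad V_0=G_c-\frac{3R_cf_c}{8\ell}\,\kappa.
\end{equation}
An equation of this form is familiar from inflection point inflation \cite{inflection}. Here, however, inflation is ended by the mimetic clock.

We put $N=0$ at the pivot crossing and set $\gamma=2y'/y$ with $y(0)=1$. Then $y''=\kappa y$, and
\begin{equation}
y=S'+\frac{\gamma_*}{2}S,\qquad S(N)=\frac{\sinh\sqrt\kappa N}{\sqrt\kappa},\qquad \left(\frac Sy\right)'=\frac1{y^2}.
\end{equation}
As $N_*$ grows, the state at the step tends to the de Sitter solution at $R_c$. The duration of the exit and the constant $T$ therefore remain $O(1)$, and Eq.~(\ref{Idef}) gives $I_*=S(N_*)/[2y(N_*)]+O(1)$. Equivalently, $1/I_*=2\sqrt\kappa\coth(\sqrt\kappa N_*)+\gamma_*$. Combining this with (\ref{indices}), we find
\begin{equation}\label{master}
4\sqrt\kappa\,\coth\left(\sqrt\kappa N_*\right)=\sqrt{\frac r{12}}+1-n_s,\qquad \gamma_*=\sqrt{\frac r{48}}-\frac{1-n_s}{2}.
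\end{equation}

As $\kappa$ runs from $-\pi^2/N_*^2$ to $+\infty$, the left side of the first equation increases from $-\infty$ to $+\infty$. There is consequently a unique solution $\kappa$ in this range for every $n_s$ and every $r>0$. The resulting background is regular. Indeed, $y(0)=1$ and $y(N_*)=S(N_*)/(2I_*)>0$, while for $\kappa>-\pi^2/N_*^2$ the function $y$ has at most one zero in $[0,N_*]$, which would be simple. So it has none.

We have thus shown that, \emph{for every $F(R)$ in this class, the ghost-free potential (\ref{step}), with $V_0$ given by (\ref{riccati}) and (\ref{master}), realizes prescribed values of $n_s$, $r$ and $N_*$}. The relative errors in $r$ and $1-n_s$ are $O(1/N_*)$. The value of $\gamma_*$ specifies the curvature at the pivot crossing. The observed amplitude fixes the overall mass scale of $F$, and the running is a prediction,
\begin{equation}\label{amp}
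\frac{R_c}{F'(R_c)}=6\pi^2A_s\,r,\qquad \frac{\mathrm{d}n_s}{\mathrm{d}\ln k}=2\gamma'+\frac{I'}{I^2}=4\kappa-\gamma_*^2-(1-n_s)\sqrt{\frac r{48}}.
\end{equation}

This class is much larger than that of ordinary $F(R)$ inflation, which needs $F/R^2$ to vary slowly \cite{ABS,ivanov}, that is, both $\mu$ and $G/(Rf)$ to be small. The mimetic potential removes the second requirement, at the price of tuning $V_0$ to a relative accuracy of order $N_*^{-2}$. For example, every model $F=R+dR^p$ with $d>0$ and integer $p\geq3$ belongs to the class. For the cubic model of \cite{OO} we have
\begin{equation}
R_c=\frac1{\sqrt{3d}},\qquad f_c=2,\qquad \ell=\frac43,\qquad V_0=\frac{R_c}{6}\left(1-\frac{27}{8}\kappa\right).
\end{equation}
Choosing $N_*=55$, $n_s=0.974$ and $r=0.01$, we get $\kappa\simeq-2.3\times10^{-4}$, $\gamma_*\simeq1.4\times10^{-3}$ and $d\simeq5\times10^{16}$, with a running of $-1.3\times10^{-3}$. The Planck value $n_s=0.965$ is obtained instead with $\kappa\simeq-1.2\times10^{-4}$.

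In these models the step converts $V_0$ into dust that carries a sizable fraction of the energy. Reheating then requires a coupling that turns the dust into radiation, which is not part of (\ref{action}). Our next example needs no such coupling.

Consider $F=R+R^2/(6M^2)$, for which $RF''/F'$ approaches one from below. We define $x=3H^2/M^2\gg1$ and $v=V/(M^2x)$, and we let $n$ be the number of $e$-folds left until the end of inflation. At leading order $f=4x/3$, $G=M^2x$ and $\mu/3=1/x$, so Eqs.~(\ref{gamma}), (\ref{slowbg}) and (\ref{Idef}) give
\begin{equation}\label{xI}
\frac{\mathrm{d}x}{\mathrm{d}n}=1-v,\qquad \frac{\mathrm{d}I}{\mathrm{d}n}=\frac12+\frac{1-3v}{2x}\,I.
\end{equation}
We assume that $V$ vanishes during a final stage of ordinary $R^2$ inflation, in which $I=x=n$.

Ghost freedom then yields a sharp bound. By Eq.~(\ref{trace}), $\rho+V$ does not increase, and it is non-negative in the final stage, so $V\geq-\rho$ at earlier times. Since $\rho$ is of second order, $v\geq0$ at leading order, and therefore $x\leq n$. Moreover,
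\begin{equation}
\frac{\mathrm{d}(x-I)}{\mathrm{d}n}=\frac{1-3v}{2x}(x-I)+\frac v2,
\end{equation}
which implies $I\leq x$. Also $I>0$, because $\mathrm{d}I/\mathrm{d}n>0$ wherever $I=0$. Hence \emph{every such ghost-free slow-roll potential gives}
\begin{equation}\label{R2bound}
r\geq\frac{12}{n^2},
\end{equation}
with equality only if $V$ vanishes after horizon crossing.

Now take the step (\ref{step}) with $V_0=M^2x_0$, placed at $x=x_1>x_0$. The dust it releases decays within a few $e$-folds and affects only the next order. For $x\geq x_1$, the solution of (\ref{xI}) is
\begin{equation}
n=x+x_0\ln\frac{x-x_0}{x_1-x_0},\qquad I=\frac{x^2}{x-x_0}\left(1-\frac{x_0}{\sqrt{x\,x_1}}\right),\qquad 1-n_s=\frac1I+\frac{x-3x_0}{x^2},
\end{equation}
as substitution confirms. Choosing $x_0=15$ and $x_1=25$, with the pivot crossing at $x=41$, we obtain $n\simeq55.3$, $I\simeq34.4$, and
\begin{equation}
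n_s\simeq0.973,\qquad r\simeq0.010,\qquad M=\frac{\sqrt{24\pi^2A_s}}{I}\simeq2\times10^{-5}.
\end{equation}
Ordinary $R^2$ inflation gives $n_s\simeq0.964$ for the same $n$, so the potential removes the tension with \cite{act}. A different way of raising this index, by vacuum decay of a second field, was proposed in \cite{tunnel}.

The dust released at the step is diluted by $e^{-3x_1}$, and it is a fraction of order $10^{-31}$ of the energy at the end of inflation. This fraction later grows by the ratio of the reheating temperature to the temperature at matter-radiation equality, which is at most about $10^{25}$. The dust thus remains negligible, and reheating proceeds as in \cite{star}.

\section{Dynamical Evolution and Graceful Exit}

In \cite{OO} the exit was inferred from a linear instability of the de Sitter solution, which does not show that the acceleration stops. We now prove that it does stop in the models above. Let $F$ be smooth on $[0,R_0]$ with $F(0)=0$ and $F'(0)>0$, and let $F''>0$ and $G>0$ on $(0,R_0]$. With $f_0=F'(R_0)$, define
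\begin{equation}\label{E}
E=\frac12\dot f^2-\frac43\int_f^{f_0}G\,\mathrm{d}f+\frac\rho3(f_0-f).
\end{equation}
\emph{Suppose that $V=0$ for $t\geq t_1$, and that $H>0$, $\rho\geq0$, $0<R<R_0$ and $E<0$ at $t=t_1$. Then $\ddot a\leq0$ at some finite time $t\geq t_1$.}

Assume on the contrary that $\ddot a>0$ for as long as the solution exists. Then $H>0$, $\dot H>-H^2$ and $R>6H^2$. From Eq.~(\ref{trace}),
\begin{equation}
\dot E=-3H\dot f^2-H\rho\,(f_0-f),
\end{equation}
so $E$ stays negative while $f\leq f_0$. But $E\geq0$ at $f=f_0$, so this value is never reached. Consequently $R$, $H$ and $\dot f$ are bounded. The inequality $\dot H>-H^2$ keeps $H$, and hence $R$, away from zero on finite intervals, so the solution exists for all $t>t_1$.

Equations (\ref{rho}) and (\ref{trace}) combine into the identity
\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}t}\left(\dot f+Hf\right)=-\frac{2G+\rho}{3}.
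\end{equation}
The quantity in parentheses is bounded, so $\int^\infty G\,\mathrm{d}t<\infty$. Since $G=F'(0)R/4+o(R)$ as $R\to0$, and $G>0$ on $(0,R_0]$, it follows that $R$ is integrable. The positive function $u=f-F'(0)$ is at most a constant times $R$, so it is integrable too. Its derivative is bounded, and therefore $u\to0$. This implies $R\to0$ and $H\to0$.

At late times Eq.~(\ref{V}) now gives, for some constant $C>0$,
\begin{equation}
\ddot u+2H\dot u=-G-\frac{f\dot H}{2}<-G+\frac{fR}{12}=-\frac{F'(0)}{6}R+o(R)\leq-Cu.
\end{equation}
Once $4H^2\leq C$, the function $q=-\dot u/u$ therefore satisfies
\begin{equation}
\dot q\geq q^2-2Hq+C\geq\tfrac12\left(q^2+C\right).
\end{equation}
So $q$ diverges in a finite time. This is impossible for a smooth positive $u$, and the statement is proved.

It remains to check the hypotheses. For the class (\ref{class}), Eq.~(\ref{Gmu}) shows that $G$ increases from zero on $(0,R_c)$, so we may fix $R_0$ slightly above $R_c$. Just after the step we have $\rho=V_0\simeq G_c$ and $\dot f=O(N_*^{-2})$. Hence $E\simeq-G_c(f_0-f_c)<0$ for large $N_*$. For the $R^2$ model $G=R/4$, and $E<0$ when $R_0$ is taken large enough. Inflation therefore ends in a finite time in all these models.

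\section{Conclusion}

We derived the primordial spectra of mimetic $F(R)$ gravity from its action, and found that the freedom to reconstruct any background does not extend to the perturbations. On a de Sitter stage the bound (\ref{bound}) holds for every exit and forces $RF''/F'$ to be within a few percent of one. Conversely, a simple crossing of $RF''/F'$ through one allows a ghost-free model with prescribed $n_s$, $r$ and $e$-folding number, followed by a graceful exit. This puts the conclusion of \cite{OO} on a dynamical footing for a large class of theories, including its cubic model at one particular curvature, and it excludes quasi-de Sitter inflation in theories where $RF''/F'$ stays away from one. In the $R^2$ model the potential can raise $n_s$ to the ACT value, and it can only increase $r$.

These results have definite limits. They concern the spectrum generated from the vacuum, since an arbitrary spectrum can always be inserted by hand in the initial data of the dust. The necessary condition applies to de Sitter and slow-roll stages, and does not cover potentials with rapid features while the observed scales cross the horizon. The explicit models are solved at leading order in the inverse $e$-folding number. It would be worthwhile to compute the next order and the bispectrum, and to construct the coupling to radiation needed by the models of the class (\ref{class}).

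\section*{Appendix: Derivation of the Quadratic Action and of the Hamiltonian}

We introduce $W=(RF'-F)/2$, regarded as a function of $\chi=F'(R)$, so that $\mathrm{d}W/\mathrm{d}\chi=R/2$ and $\mathrm{d}^2W/\mathrm{d}\chi^2=1/(2F'')$. In the gauge $\phi=t$, the equation for $\rho$ sets the lapse to one, and the equation for the lapse only determines $\rho$. The remaining Lagrangian density is
\begin{equation}
\mathcal L=a^3e^{3\zeta}\left[\frac\chi2\left(K^i_jK^j_i-K^2+{}^{(3)}\!R\right)-K\,\mathcal D\chi-W(\chi)-V(t)\right].
\end{equation}
Here $\mathcal D=\partial_t-\beta^i\partial_i$, and for the metric (\ref{metric}) the extrinsic curvature is $K^i_j=(H+\mathcal D\zeta)\delta^i_j-\partial_j\beta^i$. We set $h=H+\theta/2$ and $\vartheta=\partial_i\beta^i$. Up to total derivatives and cubic terms,
\begin{align}
\mathcal L={}&a^3fe^{3Z-s/2}\left[-3(h+\mathcal DZ)^2+\tfrac34(\theta+\mathcal Ds)^2+2(h+\mathcal DZ)\vartheta\right]\notag\\
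&-a^3e^{3Z-3s/2}\left[W(fe^s)+V\right]+af\left[(\partial Z)^2+\partial_iZ\,\partial_is-\tfrac34(\partial s)^2\right].
\end{align}
After an integration by parts, the quadratic terms containing $\beta^i$ are
\begin{equation}
a^3f\vartheta\left[-6hZ+\tfrac32\theta s+2\dot Z+2h\left(3Z-\tfrac12s\right)\right]=a^3f\vartheta\,(2\dot Z-bs),
\end{equation}
where $\vartheta=k^2B/a^2$ in Fourier space.

In the terms without spatial derivatives we remove $Z\dot Z$, $s\dot s$ and $Z\dot s$ by partial integration. This leaves
\begin{equation}\label{homog}
a^3f\left[-3\dot Z^2+3b\dot Zs+\tfrac34\dot s^2+c_1Z^2+c_2Zs+c_3s^2\right].
\end{equation}
With $U=(W+V)/f$ and $J=\dot\theta+\theta^2+2H\theta$, the coefficients are
\begin{align}
c_1&=\tfrac92\left(2\dot H+3H^2+J-U\right),\notag\\
c_2&=\tfrac92\left(U+H^2-J\right)-\tfrac32R,\\
c_3&=\tfrac38\left(J-H^2\right)-\tfrac98U+\tfrac12R-\frac{f}{4F''}.\notag
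\end{align}
Since $W+G=Rf/4$, Eq.~(\ref{V}) reads $U=2\dot H+3H^2+J$. Therefore $c_1=c_2=0$ and $c_3=-\frac34(m_s^2+b^2)$, and (\ref{homog}) equals
\begin{equation}
\tfrac34a^3f\left(\dot s^2-m_s^2s^2\right)-3a^3f\left(\dot Z-\tfrac12bs\right)^2.
\end{equation}
The last term is the square of the constraint imposed by $B$, so it does not contribute to the equations of motion. Dropping it gives Eq.~(\ref{L2}).

For the Hamiltonian, we substitute $Z=\Psi+hB$ and $s=\sigma+\theta B$ in the terms of (\ref{L2}) proportional to $k^2$, and we integrate $B\dot\Psi$ and $B\dot B$ by parts. The terms in $B\Psi$ and $B\sigma$ cancel. The coefficient of $k^2afB^2$ is $\dot h-H\theta/2+\theta^2/2$, which equals $-\rho/(2f)$ by Eq.~(\ref{rho}). The result is
\begin{equation}
k^2af\left(-2\Psi\dot B+\Psi^2+\Psi\sigma-\tfrac34\sigma^2\right)-\tfrac12k^2a\rho B^2.
\end{equation}
With $p_B=-2k^2af\Psi$ and $p_s=\frac32a^3f\dot s$, the Legendre transformation gives Eq.~(\ref{ham}).

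\end{document}
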